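\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator\htt{ht}
\newcommand\g{\mathfrak{g}}

\begin{document}

\title[A short proof of a bound for highest weight modules]
{A short proof of the Goldstein--Guralnick--Stong bound
for highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldstein, Guralnick and Stong found the smallest irreducible modules
of a complex simple Lie algebra among those whose highest weight has a
prescribed height. We give a short proof of their theorem, including
the case of equality. It treats the classical and exceptional types
together and needs no computer.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix a complex simple Lie algebra $\g$, with simple roots
$\alpha_1,\dots,\alpha_n$ and fundamental weights
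$\lambda_1,\dots,\lambda_n$. For a dominant weight
$\lambda=\sum a_i\lambda_i$, write $V(\lambda)$ for the irreducible
module of highest weight $\lambda$, and call $\htt(\lambda)=\sum a_i$
the \emph{height} of $\lambda$.

The purpose of this note is to simplify the proof of the following
result of Goldstein, Guralnick and Stong \cite[Theorem 1.1]{ggs}.

\begin{thm} \label{main}
The Dynkin diagram of $\g$ has a node $s$ such that every dominant
weight $\lambda$ satisfies
\[
\dim V(\lambda)\ \ge\ \dim V(\htt(\lambda)\lambda_s).
\]
The two sides agree exactly when $\lambda=\htt(\lambda)\lambda_{s'}$,
where $s'$ is the image of $s$ under an automorphism of the directed
Dynkin diagram.
\end{thm}

Nodes are numbered as in \cite[Planches I--IX]{bourbaki}; we regard
$B_2$ as $C_2$, and take $n\ge4$ in type $D_n$. We prove the theorem with
\[
s=1\ \text{ for } A_n,\ B_n,\ C_n,\ D_n,\ G_2,
\qquad
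s=n\ \text{ for } E_6,\ E_7,\ E_8,\ F_4 .
\]
Thus $s$ is always an end node. Let $S$ be its orbit under the diagram
automorphisms. For $A_n$ and $D_4$ this is the set of all end nodes, for
$E_6$ it is $\{1,6\}$, and otherwise it is $\{s\}$.

In \cite{ggs} the theorem is applied to classify the irreducible modules
whose dimension is a product of two primes, in answer to a question of
Katz. We do not revisit that application. The proof given there is the
only earlier one known to us. (We describe and cite the arXiv version,
and have not compared the text of the journal version, where the height
is called the width.) It first uses the log-concavity of the Weyl
dimension formula to reduce to the weights $t\lambda_j$. It then compares
$t\lambda_s$ with $t\lambda_j$ by an injection between the roots that
contribute to the two dimensions. These injections are written out in
coordinates for each of the four classical families, and their existence
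in the exceptional types is checked by computer. The spin node of $B_n$
needs a further argument, in which two roots are set against one.

We take from \cite{ggs} this two-step plan, the use of an injection, and
the device of setting two roots against one. What is new is the way the
injection is found. Roots that involve both of the nodes $s$ and $j$ are
matched with themselves, and never have to be listed. Those that involve
$s$ but not $j$ form a single short chain, with one additional root in two
cases. They are matched with a chain that climbs from the node $j$ in the
diagram with $s$ removed. The second chain is nearly always the longer
one. A root left over then deals with the spin node and the case of
equality at the same time. Only five pairs $(\g,j)$ need individual
attention, and each takes a few lines.

Section~\ref{sec:min} reduces Theorem~\ref{main} to a matching lemma for
coroots. That lemma is proved in Section~\ref{sec:match}.

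\section{The smallest modules of height $t$} \label{sec:min}

Let $\lambda=\sum a_i\lambda_i$ be dominant of height $t$. The theorem is
trivial for $t=0$, so assume $t>0$. Put $f_i(t)=\dim V(t\lambda_i)$.

\begin{lemma} \label{lem1}
We have $\dim V(\lambda)\ge\prod_i f_i(t)^{a_i/t}$. The inequality is
strict unless $\lambda=t\lambda_i$ for some $i$.
\end{lemma}

\begin{lemma} \label{lem2}
If $j\notin S$, then $f_j(t)>f_s(t)$.
\end{lemma}

By symmetry $f_j(t)=f_s(t)$ for $j\in S$. Since $\sum a_i/t=1$, the two
lemmas give both assertions of Theorem~\ref{main}.

We work in the root system formed by the coroots. Let $\Delta$ be its
Dynkin diagram (that of $\g$ with the arrow reversed), and let
$\beta_i=\alpha_i^\vee$. Write a positive coroot as
$\beta=\sum c_i(\beta)\beta_i$, and call $|\beta|=\sum c_i(\beta)$ its
\emph{level}. The Weyl dimension formula \cite[Cor.~24.6]{fh} reads
\begin{equation} \label{weyl}
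\dim V(\lambda)=\prod_{\beta>0}
\Bigl(1+\frac{\sum_i a_i\,c_i(\beta)}{|\beta|}\Bigr).
\end{equation}
In particular, if $R_i$ is the set of positive coroots with
$c_i(\beta)\ge1$, then
\begin{equation} \label{fi}
f_i(t)=\prod_{\beta\in R_i}\Bigl(1+\frac{t\,c_i(\beta)}{|\beta|}\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem1}]
The weighted inequality of arithmetic and geometric means gives
\[
1+\frac{\sum_i a_i\,c_i(\beta)}{|\beta|}
=\sum_i\frac{a_i}{t}\Bigl(1+\frac{t\,c_i(\beta)}{|\beta|}\Bigr)
\ge\prod_i\Bigl(1+\frac{t\,c_i(\beta)}{|\beta|}\Bigr)^{a_i/t}.
\]
Multiply over all $\beta>0$ and use \eqref{weyl}. If $0<a_k<t$ for some
$k$, the inequality for $\beta=\beta_k$ is strict, because both $1+t$ and
$1$ occur in the average with positive weight.
\end{proof}

For Lemma~\ref{lem2} we need two standard facts about an irreducible
reduced root system; see \cite[Ch.~VI, \S1, nos.~6--8, and the
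Planches]{bourbaki}.

\begin{itemize}
\item[(a)] Every root has connected support. The roots supported on a
connected subdiagram form the root system with that diagram, and the sum
of its simple roots is one of them.
\item[(b)] There is a highest root. It has the greatest level, and all its
coefficients are positive; they all equal $1$ only in type $A$. To any
other positive root one can add a simple root and obtain a root.
\end{itemize}
(The last statement holds because the adjoint module has only one line of
highest weight vectors.)

Let $\theta$ be the highest root of the coroot system. Our choice of $s$
gives
\begin{equation} \label{small}
c_s(\theta)\le2,\qquad
c_s(\beta)=1\ \text{ for all }\beta\in R_s\setminus\{\theta\}.
\end{equation}
Indeed, for $\g=A_n,C_n,D_n,E_6,E_7$ the Planches show that
$c_s(\theta)=1$, and $c_s(\beta)\le c_s(\theta)$ by (b). For
$\g=B_n,E_8,F_4,G_2$ they show that $\lambda_s$ is the highest short root
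of $\g$ (all roots of $E_8$ count as short), whose coroot is $\theta$.
By the Cauchy--Schwarz inequality, a positive root $\alpha$ then has
$c_s(\alpha^\vee)=2(\lambda_s,\alpha)/(\alpha,\alpha)\le2$, with equality
only for $\alpha=\lambda_s$.

The remaining ingredient is the following lemma, proved in the next
section.

\begin{lemma} \label{match}
Let $j\notin S$, and put $X=R_s\setminus R_j$ and $Y=R_j\setminus R_s$.
There is a level-preserving injection $\phi\colon X\to Y$. It can be
surjective only if $(\g,j)$ is $(C_2,2)$, $(G_2,2)$ or $(F_4,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Extend $\phi$ by the identity on $R_s\cap R_j$. We obtain a
level-preserving injection $\phi\colon R_s\to R_j$ that fixes $\theta$.
By \eqref{small},
\begin{equation} \label{compare}
c_s(\beta)=1\le c_j(\phi(\beta))
\qquad\text{for }\beta\in R_s\setminus\{\theta\}.
\end{equation}
So in \eqref{fi}, the factor of $f_s(t)$ at such a $\beta$ is at most the
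factor of $f_j(t)$ at $\phi(\beta)$. Since every factor exceeds $1$, it
remains to account for $\theta$ and to get a strict inequality.

Suppose that some $\gamma\in R_j$ is not in the image of $\phi$, and put
$x=t/|\theta|$. As $|\gamma|\le|\theta|$, the coroots $\theta$ and
$\gamma$ together contribute at least $(1+x)^2$ to $f_j(t)$. By
\eqref{small}, $\theta$ contributes at most $1+2x<(1+x)^2$ to $f_s(t)$.
Hence $f_j(t)>f_s(t)$.

Otherwise $\phi$ is bijective and $(\g,j)$ is $(C_2,2)$, $(G_2,2)$ or
$(F_4,1)$. In these cases $\theta$ is, respectively,
\[
\beta_1+2\beta_2,\qquad 2\beta_1+3\beta_2,\qquad
2\beta_1+4\beta_2+3\beta_3+2\beta_4 .
\]
In the first two, $c_j(\theta)>c_s(\theta)$. In the third,
$c_j(\theta)=c_s(\theta)$, and \eqref{compare} is strict when
$\phi(\beta)$ is the coroot $2\beta_1+2\beta_2+\beta_3$. Again
$f_j(t)>f_s(t)$.
\end{proof}

\section{Matching the coroots} \label{sec:match}

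\begin{proof}[Proof of Lemma~\ref{match}]
Since $s$ is an end node, the diagram $\Delta\setminus\{s\}$ is connected.
Let $m$ be the level of its highest root. By (b) we have $m\ge n-1$, with
equality only if $\Delta\setminus\{s\}$ has type $A$. Also by (b), we can
climb from $\beta_j$ to that highest root by adding simple roots of
$\Delta\setminus\{s\}$ one at a time. Every root on the way involves
$\beta_j$ and not $\beta_s$. Therefore
\begin{equation} \label{chain}
Y\text{ has an element of each of the levels }1,2,\dots,m.
\end{equation}

Let $K$ be the connected component of $\Delta\setminus\{j\}$ containing
$s$. By (a), $X$ is the set of positive roots of $K$ that involve
$\beta_s$. The diagram $K$ has type $A$ unless it contains a multiple
edge, or a branch node together with its three neighbours. A connected
subdiagram containing $s$ and such a configuration is all of $\Delta$ in
types $B$, $C$, $D$, $G$, and contains the nodes $2,\dots,n$ in types $E$
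and $F$. As $1\in S$ for $E_6$, there are just three cases.

\medskip
\noindent Case $K=A_r$.\\
Since $s$ is an end of $K$, the set $X$ has exactly one element of each of
the levels $1,\dots,r$, and no others. We have $r\le n-1\le m$, so
\eqref{chain} provides $\phi$.

If $\phi$ is surjective, then $r=n-1=m$. The first equality says that $j$
is an end node. The second says that $\Delta\setminus\{s\}$ has type $A$,
so that $\g$ is $A_n$, $D_4$, $C_2$ or $G_2$. All end nodes of $A_n$ and
$D_4$ lie in $S$, which leaves $(C_2,2)$ and $(G_2,2)$.

\medskip
\noindent Case $\g=F_4$, $j=1$.\\
Here $K=B_3$, with $s$ as its first node. In the usual coordinates for
$B_3$ we have $X=\{e_1-e_2,\ e_1-e_3,\ e_1,\ e_1+e_3,\ e_1+e_2\}$, with
levels $1,\dots,5$. The diagram $\Delta\setminus\{s\}=C_3$ has highest
root $2\beta_1+2\beta_2+\beta_3$. Thus $m=5$, and \eqref{chain} provides
$\phi$.

\medskip
\noindent Case $\g=E_7$ or $E_8$, $j=1$.\\
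Here $K=D_{n-1}$, with $s$ as its first node, so
$X=\{e_1\pm e_k\mid 2\le k\le n-1\}$. The levels are $1,\dots,2n-5$,
where $n-2$ occurs twice and the others once. Put
$\sigma=\beta_1+\dots+\beta_{n-1}$. By (a), $\sigma-\beta_2$ and
$\sigma-\beta_{n-1}$ are two elements of $Y$ of level $n-2$. The diagram
$\Delta\setminus\{s\}$ is $E_6$ or $E_7$, so $m=11$ or $17$, whereas
$2n-5=9$ or $11$. Hence \eqref{chain} supplies the other levels, and
$\phi$ misses the element of level $m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI},
Hermann, Paris, 1968.

\bibitem{fh}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer-Verlag, New York, 1991.

\bibitem{ggs}
D.~Goldstein, R.~Guralnick and R.~Stong, \emph{A lower bound for the
dimension of a highest weight module}, Represent. Theory \textbf{21}
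(2017), 611--625; arXiv:1603.03076.

\end{thebibliography}

\end{document}
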